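\documentclass[10pt]{IEEEtran}
\onecolumn
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{note}{Note}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathsf{E}\,}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\ep}{\epsilon}

\title{Network Compression: Worst-Case Analysis\\ via Random Rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Correlated memoryless sources are to be sent across a memoryless network and reconstructed under mean-square error. Asnani, Shomorony, Avestimehr and Weissman proved that, with the covariance held fixed, the distortion region is smallest (a) when the sources are Gaussian, whatever the network, and (b) when the noise of an additive-noise network is Gaussian, whatever the sources. We give a short proof of both theorems in full generality. We replace their Fourier transform by a random rotation, which makes the effective source or noise approach the Gaussian at the level of densities. Fatou's lemma then transfers the performance of a measurable coding scheme, with no need to quantize the scheme or to make it continuous.
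\end{abstract}

\section{Introduction}
\label{sec:intro}

The statistics of a real data source or communication medium are seldom known much beyond their second moments, and codes are commonly designed as if those statistics were Gaussian. This practice is safe when the Gaussian model is the least favorable one with the given covariance, for then whatever can be achieved in the model can also be achieved outside it.

For a single user, this is a classical consequence of the maximum-entropy property of the Gaussian distribution. Lapidoth \cite{Lapidoth} gave an operational version for channels, Diggavi and Cover \cite{DC} treated vector channels, and Wagner, Tavildar and Viswanath \cite{WTV} obtained the worst-case property for two-encoder source coding from their solution of the Gaussian problem. In a general network there is no formula for the achievable region, so the comparison has to be made between coding schemes. Shomorony and Avestimehr \cite{SA} showed how to do this for reliable communication over additive-noise networks, and their method was carried over to distributed source coding in \cite{SAAW}. Asnani, Shomorony, Avestimehr and Weissman \cite{ASAW} then used it to answer two questions in joint source-channel coding, both positively:
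\begin{itemize}
\item \textbf{Question 1}: If a distortion tuple can be achieved over a network for Gaussian sources, can it be approached for all sources with the same covariance?
\item \textbf{Question 2}: If it can be achieved over a network with additive Gaussian noise, can it be approached for all noises with the same covariance?
\end{itemize}

The proof in \cite{ASAW}, which is the only one we know, mixes many source or noise symbols by a discrete Fourier transform (DFT) and runs the Gaussian scheme on the mixtures. Lindeberg's theorem shows that the mixtures converge in distribution to a Gaussian. This says nothing about a scheme that is merely measurable. For instance, the mixtures of a binary source take values in a countable set, on which the scheme can be altered at will without affecting its Gaussian performance. Most of the work in \cite{ASAW} therefore goes into regularizing the scheme. It takes a lemma on dithered quantization, a functional representation of the network, two finite-precision reductions, a continuity lemma, and a version of dominated convergence for weak limits.

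In this paper we remove all of these steps, together with Lindeberg's theorem, by drawing the transform at random. Given the data, a mixture with uniformly random direction has an explicit density that depends only on the empirical covariance. By the law of large numbers this density tends to the Gaussian one, and Fatou's lemma does the rest. The encoding and relaying functions of the Gaussian scheme are used unchanged, and one lemma serves both questions.

The theorems, the plan of transforming and then repeating the Gaussian scheme, and the clipping of the decoders are due to \cite{SA,SAAW,ASAW}. The probabilistic ingredients are also known. The Gaussian limit of a few coordinates on a sphere is classical (see \cite{DF}), and the study of sums with random spherical weights goes back to Sudakov \cite{Sudakov}. For scalar summands, a quantitative form of the convergence we use is given in \cite[Prop.~4.1]{BCG}, and \cite{Reeves} has related results for Gaussian weights. Filtering or rotating data to suit a fixed quantizer appears in \cite{PZ,HM,ZDHM}, and our removal of the randomness is in the spirit of Ahlswede's elimination technique \cite{Ahlswede}. Our contribution is the observation that these tools make the regularization of network codes unnecessary. None of the results just cited is assumed below.

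Section \ref{sec:problem} sets up the problem and states the theorems, and Section \ref{sec:ingredients} presents the two lemmas we need. Sections \ref{sec:source} and \ref{sec:noise} treat the source and the noise, and Section \ref{sec:conclusion} concludes. The lemmas are proved in the appendices.

\section{Problem Formulation and Main Results}
\label{sec:problem}

We use the model of \cite{ASAW}. Write $[1:n]=\{1,\ldots,n\}$ and $X^n=(X[1],\ldots,X[n])$, and let $\|\cdot\|$ be the Euclidean norm. All mappings are Borel measurable.

A \emph{$(k,N)$-memoryless network} has $N$ nodes, among them source nodes $s_1,\ldots,s_k$ and destination nodes $d_1,\ldots,d_k$. At time $t$, node $i$ transmits $U_i[t]\in\R$ and receives $Y_i[t]\in\R$. Given the sources, all earlier signals and $U[t]=(U_1[t],\ldots,U_N[t])$, the vector $Y[t]=(Y_1[t],\ldots,Y_N[t])$ is drawn from a fixed Markov kernel $P(\,\cdot\,|\,U[t])$. Node $s_m$ observes a real sequence $X_m[1],X_m[2],\ldots$, which is wanted at $d_m$. The vectors $(X_1[t],\ldots,X_k[t])$ are i.i.d.\ over $t$ and have finite second moments.

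\begin{definition}
A \emph{coding scheme} of block length $n$ consists of
\begin{enumerate}
\item encoders $U_{s_m}[t]=f_{s_m,t}(X_m^n,Y_{s_m}^{t-1})$ at the source nodes, for $t\in[1:n]$;
\item encoders $U_i[t]=f_{i,t}(Y_i^{t-1})$ at all other nodes, for $t\in[1:n]$;
\item decoders $\hat X_m^n=g_m(Y_{d_m}^n)\in\R^n$ at the destination nodes.
\end{enumerate}
\end{definition}

\begin{definition}
A scheme \emph{achieves} $(D_1,\ldots,D_k)\in\R^k$ if $\frac1n\E\|X_m^n-\hat X_m^n\|^2\le D_m$ for all $m\in[1:k]$. The \emph{distortion region} is the closure of the set of tuples achieved by some scheme.
\end{definition}

\begin{theorem}[Worst-Case Source \cite{ASAW}]
\label{thm:source}
Fix a $(k,N)$-memoryless network. Let $\D^{source}_{NG}$ be the distortion region for any memoryless source with covariance matrix $\K$, and let $\D^{source}_{G}$ be the region for the memoryless Gaussian source with covariance matrix $\K$. Then
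\[
\D^{source}_{G}\subseteq\D^{source}_{NG}.
\]
\end{theorem}

The second theorem concerns linear networks.

\begin{definition}
An \emph{additive-noise network} is one in which
\begin{equation}
\label{eq:additive}
Y[t]=H\,U[t]+Z[t],
\end{equation}
where $H$ is a real $N\times N$ matrix and the noise vectors $Z[t]\in\R^N$ are i.i.d.\ and independent of the sources.
\end{definition}

\begin{theorem}[Worst-Case Noise \cite{ASAW}]
\label{thm:noise}
Fix $H$ and a memoryless source with finite covariance. Let $\D^{noise}_{NG}$ be the distortion region for any noise distribution with covariance matrix $\K$, and let $\D^{noise}_{G}$ be the region for Gaussian noise with covariance matrix $\K$. Then
\[
\D^{noise}_{G}\subseteq\D^{noise}_{NG}.
\]
\end{theorem}

\begin{note}
The matrix $\K$ may be singular, and neither the sources, the noise nor the kernel $P$ need have a density. Each node can subtract the mean of its source or of its noise, and each destination can add the source mean back. The regions thus do not depend on the means, which we take to be zero from now on.
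\end{note}

\section{Overview of Proof Ingredients}
\label{sec:ingredients}

Once a scheme is fixed, its distortion at destination $d_m$ is the expectation of some function $F_m$ of the source block or, if we prefer, of the noise block. We know the value of this expectation when the block is Gaussian. Our main lemma says that a suitable orthogonal mixing of non-Gaussian blocks does almost as well on average. The matrix is chosen \emph{after} the functions $F_m$, which is why they need not be continuous.

\begin{lemma}[Rotation Lemma]
\label{lem:rotation}
Let $V$ be a random vector in $\R^d$ with mean zero and covariance matrix $\Sigma$, and let $G\sim\mathcal N(0,\Sigma)$. Let $F_1,\ldots,F_k$ be Borel functions on $\R^d$ with $0\le F_m(v)\le C(1+\|v\|^2)$ for some constant $C$. For every $\ep>0$ there are an integer $b$ and a deterministic orthogonal $b\times b$ matrix $\Q$ with the following property. If $V_1,\ldots,V_b$ are independent copies of $V$ and $\tilde V_\ell=\sum_{j=1}^b Q(\ell,j)V_j$, then
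\begin{equation}
\label{eq:rotation}
\frac1b\sum_{\ell=1}^b\E F_m(\tilde V_\ell)\le \E F_m(G)+\ep\qquad\text{for all } m\in[1:k].
\end{equation}
\end{lemma}

The growth condition on $F_m$ holds as soon as the decoders are bounded. The next lemma, which is the Bounded Output Lemma of \cite{ASAW}, arranges this.

\begin{lemma}[Clipping Lemma]
\label{lem:clip}
If a scheme achieves $(D_1,\ldots,D_k)$ and $\ep>0$, then for some $M$ the scheme obtained by clipping every reconstruction symbol to $[-M,M]$ achieves $(D_1+\ep,\ldots,D_k+\ep)$.
\end{lemma}

The proofs are in Appendices \ref{app:rotation} and \ref{app:clip}.

\section{Worst Case Source for a given Network}
\label{sec:source}

Since distortion regions are closures, Theorem \ref{thm:source} can be put in the following form.

\begin{theorem}[Equivalent to Theorem \ref{thm:source}]
\label{thm:source2}
Suppose that some scheme achieves $(D_1,\ldots,D_k)$ for the Gaussian source with covariance matrix $\K$. Then, for every $\ep>0$ and every memoryless source with covariance matrix $\K$, some scheme achieves $(D_1+2\ep,\ldots,D_k+2\ep)$ over the same network.
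\end{theorem}

The source nodes rotate their data, the network runs the Gaussian scheme on the result, and the destinations rotate back.

\begin{proof}
By Lemma \ref{lem:clip}, there is a scheme $\C$, of block length $n$ and with reconstructions in $[-M,M]^n$, that achieves $(D_1+\ep,\ldots,D_k+\ep)$ for the Gaussian source. For $x=(x_1,\ldots,x_k)\in(\R^n)^k$, run $\C$ with $x_m$ as the source block of $s_m$, and put
\[
F_m(x)=\tfrac1n\E\|x_m-\hat X_m^n\|^2,
\]
where the expectation is over the network alone. The law of the received signals is a composition of $n$ Markov kernels, so $F_m$ is Borel. Also $0\le F_m(x)\le\frac2n\|x\|^2+2M^2$. If $G\in(\R^n)^k$ is a block of the Gaussian source, then $\E F_m(G)\le D_m+\ep$.

Cut the actual source into consecutive blocks $V_j=(V_{j,1},\ldots,V_{j,k})\in(\R^n)^k$, where $V_{j,m}$ is the part seen by $s_m$. These blocks are i.i.d.\ and have the same covariance as $G$. Take $b$ and $\Q$ from Lemma \ref{lem:rotation}, and define a scheme of block length $nb$ as follows.
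\begin{enumerate}
\item Node $s_m$ computes $\tilde V_{\ell,m}=\sum_jQ(\ell,j)V_{j,m}$ for $\ell\in[1:b]$.
\item The nodes run $\C$ $b$ times in succession, each time ignoring the signals received in earlier runs. In run $\ell$, node $s_m$ uses $\tilde V_{\ell,m}$ as its source block and $d_m$ obtains an estimate $W_{\ell,m}$.
\item Node $d_m$ outputs $\hat V_{j,m}=\sum_\ell Q(\ell,j)W_{\ell,m}$ for $j\in[1:b]$.
\end{enumerate}
The network is memoryless, so the conditional expectation of $\frac1n\|\tilde V_{\ell,m}-W_{\ell,m}\|^2$ given the sources is $F_m(\tilde V_\ell)$. By the orthogonality of $\Q$ and \eqref{eq:rotation}, the distortion at $d_m$ is
\[
\frac1{nb}\sum_{j=1}^b\E\|V_{j,m}-\hat V_{j,m}\|^2
=\frac1{nb}\sum_{\ell=1}^b\E\|\tilde V_{\ell,m}-W_{\ell,m}\|^2
=\frac1b\sum_{\ell=1}^b\E F_m(\tilde V_\ell)\le D_m+2\ep.\qedhere
\]
\end{proof}

\section{Worst Case Additive Noise for a given Source}
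\label{sec:noise}

We restate Theorem \ref{thm:noise} in the same way.

\begin{theorem}[Equivalent to Theorem \ref{thm:noise}]
\label{thm:noise2}
Suppose that some scheme achieves $(D_1,\ldots,D_k)$ over the network \eqref{eq:additive} with Gaussian noise of covariance matrix $\K$. Then, for every $\ep>0$ and every noise distribution with covariance matrix $\K$, some scheme achieves $(D_1+2\ep,\ldots,D_k+2\ep)$ for the same source and the same $H$.
\end{theorem}

This time every node applies $\Q^T$ before transmitting and $\Q$ after receiving. The two cancel on the signals, so only the noise is rotated.

\begin{proof}
By Lemma \ref{lem:clip}, there is a scheme $\C$, of block length $n$ and with reconstructions in $[-M,M]^n$, that achieves $(D_1+\ep,\ldots,D_k+\ep)$ under Gaussian noise. For $z\in(\R^N)^n$, run $\C$ with the noise sequence fixed at $z$, and put
\[
F_m(z)=\tfrac1n\E\|X_m^n-\hat X_m^n\|^2,
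\]
where the expectation is over the source alone. The reconstruction is a Borel function of the source and of $z$, so $F_m$ is Borel. Also $0\le F_m\le 2\E X_m[1]^2+2M^2$. If $G\in(\R^N)^n$ is a block of Gaussian noise, then $\E F_m(G)\le D_m+\ep$.

A block $V=Z^n$ of the actual noise has the same covariance as $G$. Take $b$ and $\Q$ from Lemma \ref{lem:rotation}. Divide $nb$ time slots into $n$ frames of $b$ slots, and write $[t,j]$ for the $j$th slot of frame $t$. Each node runs $b$ copies of $\C$ in parallel, copy $\ell$ being responsible for the $\ell$th source block of length $n$. Before frame $t$, the copies at node $i$ produce their $t$th transmit symbols $\tilde U_i^{(1)}[t],\ldots,\tilde U_i^{(b)}[t]$. During the frame, the node sends
\[
U_i[t,j]=\sum_{\ell}Q(\ell,j)\,\tilde U_i^{(\ell)}[t],\qquad j\in[1:b].
\]
After the frame, it hands copy $\ell$ the received symbol $\tilde Y_i^{(\ell)}[t]=\sum_jQ(\ell,j)Y_i[t,j]$. Transmissions in a frame depend only on the node's own source, if any, and on what it received in earlier frames, so this is a valid scheme. From \eqref{eq:additive} and $\Q\Q^T=I$,
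\[
\tilde Y^{(\ell)}[t]=H\,\tilde U^{(\ell)}[t]+\sum_jQ(\ell,j)Z[t,j].
\]
Thus copy $\ell$ is exactly a run of $\C$ with noise sequence $\tilde V_\ell=\sum_jQ(\ell,j)V_j$, where $V_j=(Z[1,j],\ldots,Z[n,j])$. The $V_j$ are independent copies of $V$ and are independent of the sources. Each destination concatenates the outputs of its $b$ copies, and by \eqref{eq:rotation} the distortion at $d_m$ is
\[
\frac1b\sum_{\ell=1}^b\E F_m(\tilde V_\ell)\le D_m+2\ep.\qedhere
\]
\end{proof}

\begin{note}
The model of \cite{ASAW} has no power constraints, but the proofs do not take advantage of this. Suppose that, as in \cite{SA}, we require $\frac1n\sum_tU_i[t]^2\le P_i$ for all arguments of the encoders. Clipping does not affect the encoders, the scheme of Section \ref{sec:source} only repeats $\C$, and the scheme above satisfies $\sum_jU_i[t,j]^2=\sum_\ell\tilde U_i^{(\ell)}[t]^2$. Both theorems therefore hold under such constraints as well.
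\end{note}

\section{Conclusion}
\label{sec:conclusion}

Both worst-case theorems of \cite{ASAW} follow from one fact about orthogonal mixtures of i.i.d.\ vectors, applied once to the source and once to the noise. The Gaussian scheme enters only through the functions $F_m$, so its internal structure never has to be examined.

The shorter proof gives up two features of the construction in \cite{ASAW}, neither of which is part of the theorems. The DFT has a fast implementation, and it does not depend on the distribution at hand. Our matrix $\Q$ is found by random selection, and it may depend on the scheme and on the distribution. If the nodes share randomness, they can skip the last step of Appendix \ref{app:rotation} and use a uniformly random orthogonal matrix of large order, whose law depends on neither.

\begin{thebibliography}{99}

\bibitem{Lapidoth}
A.~Lapidoth, ``Nearest neighbor decoding for additive non-Gaussian noise channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~42, no.~5, pp.~1520--1529, 1996.

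\bibitem{DC}
S.~N. Diggavi and T.~M. Cover, ``The worst additive noise under a covariance constraint,'' \emph{IEEE Trans. Inf. Theory}, vol.~47, no.~7, pp.~3072--3081, 2001.

\bibitem{WTV}
A.~B. Wagner, S.~Tavildar, and P.~Viswanath, ``Rate region of the quadratic Gaussian two-encoder source-coding problem,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~5, pp.~1938--1961, 2008.

\bibitem{SA}
I.~Shomorony and A.~S. Avestimehr, ``Worst-case additive noise in wireless networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013. arXiv:1202.2687.

\bibitem{SAAW}
I.~Shomorony, A.~S. Avestimehr, H.~Asnani, and T.~Weissman, ``Worst-case source for distributed compression with quadratic distortion,'' in \emph{Proc. IEEE Information Theory Workshop}, 2012. arXiv:1208.1784.

\bibitem{ASAW}
H.~Asnani, I.~Shomorony, A.~S. Avestimehr, and T.~Weissman, ``Network compression: Worst-case analysis,'' arXiv:1304.1828, 2013.

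\bibitem{DF}
P.~Diaconis and D.~Freedman, ``A dozen de Finetti-style results in search of a theory,'' \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, vol.~23, no.~S2, pp.~397--423, 1987.

\bibitem{Sudakov}
V.~N. Sudakov, ``Typical distributions of linear functionals in finite-dimensional spaces of high dimension,'' \emph{Soviet Math. Dokl.}, vol.~19, 1978.

\bibitem{BCG}
S.~G. Bobkov, G.~P. Chistyakov, and F.~G\"otze, ``Berry--Esseen bounds for typical weighted sums,'' arXiv:1709.06848, 2017.

\bibitem{Reeves}
G.~Reeves, ``Conditional central limit theorems for Gaussian projections,'' arXiv:1612.09252, 2016.

\bibitem{PZ}
K.~Popat and K.~Zeger, ``Robust quantization of memoryless sources using dispersive FIR filters,'' \emph{IEEE Trans. Commun.}, vol.~40, no.~11, 1992.

\bibitem{HM}
A.~C. Hung and T.~H. Meng, ``Multidimensional rotations for robust quantization of image data,'' \emph{IEEE Trans. Image Process.}, vol.~7, no.~1, 1998.

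\bibitem{ZDHM}
A.~Zandieh, M.~Daliri, M.~Hadian, and V.~Mirrokni, ``TurboQuant: Online vector quantization with near-optimal distortion rate,'' arXiv:2504.19874, 2025.

\bibitem{Ahlswede}
R.~Ahlswede, ``Elimination of correlation in random codes for arbitrarily varying channels,'' \emph{Z. Wahrsch. Verw. Gebiete}, vol.~44, pp.~159--175, 1978.

\end{thebibliography}

\appendices

\section{Proof of Lemma \ref{lem:rotation}}
\label{app:rotation}

\emph{Step 1: We may assume $\Sigma=I$.} The case $\Sigma=0$ is trivial. Otherwise write $\Sigma=BB^T$, where $B$ has full column rank. If $B^Tu=0$ then $\E(u^TV)^2=0$, so $V$ lies in the range of $B$ almost surely. Hence $V=BV'$, where $V'=(B^TB)^{-1}B^TV$ has identity covariance. Likewise $G=BG'$ with $G'$ standard Gaussian. Replace $V$, $G$ and $F_m$ by $V'$, $G'$ and $F_m(B\,\cdot)$, and adjust $d$ and $C$.

\medskip
\emph{Step 2: A random direction.} Let $V_1,V_2,\ldots$ be independent copies of $V$. For $a>d+2$, let $\theta$ be uniform on the unit sphere of $\R^a$ and independent of the $V_j$, and put
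\[
T_a=\sum_{j=1}^a\theta_jV_j,\qquad S_a=\frac1a\sum_{j=1}^aV_jV_j^T.
\]
We claim that
\begin{equation}
\label{eq:limsup}
\limsup_{a\to\infty}\E F_m(T_a)\le\E F_m(G).
\end{equation}

The vector $(\theta_1,\ldots,\theta_d)$ is rotationally invariant. Its squared length has the $\mathrm{Beta}(\frac d2,\frac{a-d}2)$ distribution, because $\theta$ is distributed as a standard Gaussian vector divided by its norm. Passing to polar coordinates gives its well-known density
\[
\frac{\Gamma(a/2)}{\pi^{d/2}\,\Gamma((a-d)/2)}\,\bigl(1-\|u\|^2\bigr)_+^{(a-d-2)/2},\qquad u\in\R^d.
\]
Now condition on $V_1,\ldots,V_a$, and suppose that $S_a$ is invertible. The $d\times a$ matrix $(aS_a)^{-1/2}[V_1\ \cdots\ V_a]$ has orthonormal rows and maps $\theta$ to $(aS_a)^{-1/2}T_a$. By the rotational invariance of $\theta$, this image has the density just displayed. So $T_a$ has the conditional density
\[
p_a(v)=\frac{\Gamma(a/2)}{(\pi a)^{d/2}\,\Gamma((a-d)/2)}\,(\det S_a)^{-1/2}\Bigl(1-\frac{v^TS_a^{-1}v}{a}\Bigr)_+^{(a-d-2)/2}.
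\]
Set $p_a=0$ when $S_a$ is singular. The first factor tends to $(2\pi)^{-d/2}$ by Stirling's formula, and $S_a\to I$ almost surely by the strong law of large numbers. Hence, almost surely, $p_a(v)\to(2\pi)^{-d/2}e^{-\|v\|^2/2}$ for every $v$. For any Borel $h\ge0$, Fatou's lemma, applied jointly to the expectation and the integral, gives
\[
\liminf_{a\to\infty}\E h(T_a)\ \ge\ \liminf_{a\to\infty}\E\!\int h(v)\,p_a(v)\,dv\ \ge\ \E h(G).
\]
Take $h(v)=C(1+\|v\|^2)-F_m(v)$. Since $\E\|T_a\|^2=d=\E\|G\|^2$, the quadratic terms cancel and \eqref{eq:limsup} follows.

\medskip
\emph{Step 3: A deterministic matrix.} By \eqref{eq:limsup}, we can fix $a$ such that $\E F_m(T_a)<\E F_m(G)+\ep$ for all $m$. For an orthogonal $a\times a$ matrix $\mathbf O$, let $\Delta_m(\mathbf O)\in[0,C(1+d)]$ be the left side of \eqref{eq:rotation} with $b=a$ and $\Q=\mathbf O$. Draw $\mathbf O_1,\mathbf O_2,\ldots$ independently from the uniform (Haar) distribution on the orthogonal group. Each row of $\mathbf O_i$ is uniform on the sphere, so $\E\Delta_m(\mathbf O_i)=\E F_m(T_a)$. By the strong law of large numbers, there are a realization and an integer $L$ for which
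\[
\frac1L\sum_{i=1}^L\Delta_m(\mathbf O_i)<\E F_m(G)+\ep\qquad\text{for all } m\in[1:k].
\]
Let $b=aL$, and let $\Q$ be block diagonal with blocks $\mathbf O_1,\ldots,\mathbf O_L$. Since the $V_j$ are i.i.d., the left side of \eqref{eq:rotation} equals this average. \hfill$\square$

\section{Proof of Lemma \ref{lem:clip}}
\label{app:clip}

Let $X$ be a source symbol, $\hat X$ its reconstruction, and $\hat X^{(M)}$ the result of clipping $\hat X$ to $[-M,M]$. Both $X$ and $X-\hat X$ are square integrable, and hence so is $\hat X$. We have $|X-\hat X^{(M)}|\le|X|+|\hat X|$, and $\hat X^{(M)}\to\hat X$ as $M\to\infty$. Dominated convergence gives $\E(X-\hat X^{(M)})^2\to\E(X-\hat X)^2$. There are only $nk$ symbols, so one large $M$ serves for all of them. \hfill$\square$

\end{document}
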